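# Short Loops and a Change of Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ivrii's pointwise spectral asymptotics for the semiclassical magnetic Schrödinger operator near turning points, with the short loop correction and the remainder $O\bigl(h^{1-d}(|V|+h^{2/3})^{(d-2)/2}\bigr)$. It rests on two facts:

(i) after a change of time and momentum, the phase of the propagator on the diagonal is exactly that of a linear potential;

(ii) one bound for integrals with this phase controls both the Tauberian error and the difference of the amplitudes.

## 0. Introduction

Let $e(x,y,\tau)$ be the Schwartz kernel of the spectral projector of a semiclassical Schrödinger operator. Near a regular zero of the potential $V$, short loops spoil the Weyl formula for $e(x,x,0)$. Ivrii found the correction term in [Iv1, Theorem 1.6]; see also [Iv2, Subsection 5.3.1] and [Iv3]. We reprove this theorem in every dimension, with variable metric, magnetic field and the same remainder. The second chapter of [Iv1], on operators near a boundary, is an independent result and is not treated here.

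The proof in [Iv1] applies propagation estimates to a family of rescaled operators, and computes the contributions of $t=0$ and of the loop separately. It then reaches the model operator through adapted coordinates and perturbation arguments for the metric and the magnetic field. We need none of these steps. We use one ordinary WKB solution and show that its Tauberian expression and that of the model are integrals with the *same* phase, whose amplitudes agree at $t=0$. So we can subtract them without evaluating either.

The cubic normal form is due to Chester, Friedman and Ursell [CFU]. We derive the case we need from Whitney's lemma on even functions [W] and the substitution in Tougeron's implicit function theorem [T]. The Tauberian argument is the classical one [H1]. The closest work in method is that of Hanin and Zelditch [HZ], who use the symmetry $t\mapsto -t$ and the cubic normal form in time for smoothed spectral Wigner functions. Deleporte and Lambert [DL] use the short time propagator to obtain the Airy limit of $e(x,y,0)$ for $-h^2\Delta+V$ in the layer $V=O(h^{2/3})$. For uniform Airy formulae in dimension one see also [R].

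We quote only the WKB construction, the stationary phase method and classical formulae for the Airy function.

## 1. Schrödinger operator

### 1.1. Main assumptions

Let $0<h\le c$ and

$$A=\sum_{j,k}P_jg^{jk}P_k+V,\qquad P_j=hD_j-V_j,\tag{1.1}$$

with real coefficients and $g^{jk}=g^{kj}$. We assume that

**(1.2)** $B(0,1)\subset X$, and $A$ is self-adjoint in $L^2(X)$ and is given by (1.1) on $C_0^2(B(0,1))$.

Semiboundedness is not required. In $B(0,1)$ we assume, for $|\alpha|\le K$,

$$|D^\alpha g^{jk}|,\ |D^\alpha V_j|,\ |D^\alpha V|\le c,\qquad \sum g^{jk}\xi_j\xi_k\ge\epsilon_0|\xi|^2,\tag{1.3}$$

$$|V|+|\nabla V|\ge\epsilon_0.\tag{1.4}$$

We write $|\cdot|_g$ for the norms of covectors and vectors defined by $(g^{jk})$ and its inverse. The principal symbol is $a(x,\xi)=\sum g^{jk}(\xi_j-V_j)(\xi_k-V_k)+V$. The Weyl coefficient is

$$\kappa_0(x)=(2\pi)^{-d}\varpi_d(-V)_+^{d/2}\sqrt g,\qquad g=\det(g^{jk})^{-1},\tag{1.5}$$

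where $\varpi_d$ is the volume of the unit ball.

Constants depend only on $d,c,\epsilon_0$. We call a function *smooth* if as many of its derivatives as we need are bounded by such constants. Only finitely many derivatives are used, and this fixes $K=K(d)$.

Fix a point $\bar x\in B(0,\frac12)$. An affine change of variables and a linear gauge transformation give

$$\bar x=0,\qquad g^{jk}(0)=\delta_{jk},\qquad V_j(0)=0.\tag{1.6}$$

This divides $e(\bar x,\bar x,0)$ by $\sqrt{g(\bar x)}$, and the assumptions now hold in a ball $B(0,r)$ with $r\asymp1$. We work in these coordinates and put

$$v=V(0),\qquad q_0=|\nabla V(0)|,\qquad \gamma=|v|+h^{2/3},\qquad R=h^{1-d}\gamma^{(d-2)/2}.$$

Since $R\ge\epsilon$, errors $O(h)$ are harmless.

### 1.2. General theory

This section contains the standard part of the argument and does not use (1.4).

Take $C_0$ so large that $a(x,\eta)\ge\epsilon|\eta|^2$ for $|\eta|\ge C_0$. Fix real cut-offs $\theta\in C_0^\infty(B(0,r/2))$, equal to $1$ near $0$, and $\chi\in C_0^\infty(B(0,2C_0))$, equal to $1$ on $B(0,C_0)$. We replace the delta function by

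$$\psi=(2\pi h)^{-d}\int\chi(\eta)\psi_\eta\,d\eta,\qquad \psi_\eta(x)=\theta(x)e^{i\langle x,\eta\rangle/h}.\tag{1.7}$$

Let $\mu\ge0$ be the spectral measure of $A$ associated with $\psi$, and let

$$u(t)=(e^{-itA/h}\psi,\psi)=\int e^{-it\tau/h}\,d\mu(\tau).$$

For $|\eta|\le3C_0$ and $|t|\le T$, with $T$ a small constant, let $\phi(t,x,\eta)$ solve

$$\partial_t\phi+a(x,\nabla_x\phi)=0,\qquad\phi(0,x,\eta)=\langle x,\eta\rangle.\tag{1.8}$$

**Proposition 1.1.** *We have*

$$e(0,0,0)=\mu\bigl((-\infty,0)\bigr)+O(h).\tag{1.9}$$

*Further, with an error $O(h)$ in $C^1([-T,T])$,*

$$u(t)\equiv(2\pi h)^{-d}\int e^{i\phi(t,0,\eta)/h}\,b(t,\eta;h)\,d\eta,\tag{1.10}$$

*where $b$ is smooth, vanishes for $\eta\notin\operatorname{supp}\chi$, and $b(0,\eta;h)=\chi(\eta)^2$.*

*Proof.* Let $E$ be the spectral projector of $A$ for $(-\infty,0)$. For $|\eta|\ge C_0$ put $\delta=(h/|\eta|)^{1/2}$. Split $\theta$ into $O(\delta^{-d})$ pieces $\theta_\nu$, supported in balls $B(x_\nu,\delta)$ and smooth in the variable $(x-x_\nu)/\delta$. Let $\tau_\nu=a(x_\nu,\eta)\ge\epsilon|\eta|^2$.

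In this variable $e^{-i\langle x,\eta\rangle/h}(A-\tau_\nu)e^{i\langle x,\eta\rangle/h}$ is $\delta|\eta|^2$ times a differential operator with smooth coefficients, because $h/\delta=\delta|\eta|$. By the spectral theorem,

$$\|E\theta_\nu e^{i\langle x,\eta\rangle/h}\|\le\tau_\nu^{-n}\|(A-\tau_\nu)^n\theta_\nu e^{i\langle x,\eta\rangle/h}\|\le C\delta^n .$$

Hence $\|E\psi_\eta\|\le C(h/|\eta|)^{(n-d)/2}$. Taking $n$ large, we see that

$$\omega_y=(2\pi h)^{-d}\int e^{-i\langle y,\eta\rangle/h}E\psi_\eta\,d\eta$$

converges absolutely in $L^2$, is continuous in $y$, and satisfies $\|\omega_0-E\psi\|\le Ch^{1+d}$. Fourier inversion gives $(f,\omega_y)=(\theta Ef)(y)$ for all $f\in L^2$. So $e(x,y,0)=(\omega_y,\omega_x)$ near $0$. Since $\|\psi\|\le Ch^{-d/2}$, we obtain (1.9).

The WKB construction [Z, Chapter 10], that is, solving finitely many transport equations, gives for any fixed $N$ a smooth amplitude $b'(t,x,\eta;h)$, compactly supported in $x\in B(0,r)$, such that

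$$b'|_{t=0}=\theta,\qquad (hD_t+A)(e^{i\phi/h}b')=O(h^{N}).$$

By Duhamel's formula $e^{-itA/h}\psi_\eta=e^{i\phi/h}b'+O(h^{N-1})$ in $L^2$. For large $N$ we may therefore substitute $e^{i\phi/h}b'$ for $e^{-itA/h}\psi_\eta$ in $u(t)$. The same is true in $u'(t)$, as one sees by moving $A$ onto $\psi$. Now

$$(e^{i\phi/h}b',\psi)=(2\pi h)^{-d}\iint e^{i(\phi(t,x,\eta)-\langle x,\xi\rangle)/h}\,b'\,\theta(x)\chi(\xi)\,dx\,d\xi .$$

Shifting $\xi$ by $\int_0^1(\nabla_x\phi)(t,\vartheta x,\eta)\,d\vartheta$ turns the phase into $\phi(t,0,\eta)-\langle x,\xi\rangle$. Finitely many terms of the stationary phase expansion in $(x,\xi)$ then give (1.10). At $t=0$ the amplitude does not depend on $x$ near $0$, so only the leading term $\chi(\eta)$ survives. The second factor $\chi(\eta)$ comes from (1.7). ∎

### 1.3. Pointwise asymptotics and short loops

Let $F_d(\lambda)$ be the value at $x=y=0$ of the kernel of the spectral projector of $-\Delta-x_1$ in $L^2(\mathbb R^d)$ for $(-\infty,\lambda)$. The correction term is built from

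$$\mathcal Q(\lambda)=\mathcal Q_d(\lambda)=F_d(\lambda)-(2\pi)^{-d}\varpi_d\lambda_+^{d/2}.\tag{1.11}$$

Let $\varrho(x)$ be the distance from $x$ to $X^0=\{V=0\}$, where a curve in $B(0,1)$ has length $\int|V|^{1/2}|\dot x|_g\,dt$. With a small constant $\epsilon_1$, put

$$W=-\operatorname{sign}(V)\bigl(\tfrac32\varrho\bigr)^{2/3}\qquad\text{where }|V|\le\epsilon_1.\tag{1.12}$$

Elsewhere $W$ may be any function with $W\asymp-V$.

**Theorem 1.2** (Ivrii). *Assume (1.1)–(1.4). Then in $B(0,\frac12)$ we have $W\asymp-V$ and*

$$\Bigl|e(x,x,0)-\kappa_0(x)h^{-d}-h^{-2d/3}|\nabla V(x)|_g^{d/3}\,\mathcal Q\bigl(W(x)h^{-2/3}\bigr)\sqrt g\,\Bigr|\le Ch^{1-d}\gamma(x)^{(d-2)/2},\tag{1.13}$$

*where $\gamma(x)=|V(x)|+h^{2/3}$. Moreover, for $d\le4$,*

$$\mathcal Q(\lambda)=O\bigl(|\lambda|^{-(d+3)/4}\bigr)\qquad\text{as }|\lambda|\to\infty.\tag{1.14}$$

**Remark 1.3.** (i) We have corrected some misprints of [Iv1]. The factor $\sqrt g$ appears there as $g$. The function (1.12) is the one used in the proof there, but Remark 1.11 of [Iv1] prints the exponent as $4/3$. The constants and phases in the asymptotics of $\mathcal Q$ should be those of (1.29) and (1.30) below.

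(ii) The corresponding section of [Iv1] is set in dimensions $d=1,2$. Estimate (1.13) holds for all $d$, but (1.14) fails for $d\ge5$; see Subsection 1.4.3.

All the geometry is contained in the following statement.

**Proposition 1.4.** *There are a number $q\asymp1$, with $q\le q_0+1$, and a smooth change of variables $(t,\eta)\mapsto(s(t),\zeta(t,\eta))$ on $\{|t|\le T,\ |\eta|\le3C_0\}$, with $T\asymp1$, such that $s(0)=0$, $s'(0)=1$, $\zeta(0,\eta)=\eta$ and*

$$-\phi(t,0,\eta)=\Phi(s,\zeta):=s\bigl(|\zeta|^2+v\bigr)+\tfrac1{12}q^2s^3.\tag{1.15}$$

*If $|v|\le\epsilon_1$, then $q=q_0+O(v)$. If also $v<0$, then there is a Hamiltonian trajectory of energy $0$ which leaves $x=0$, returns to $x=0$ in time $O(|v|^{1/2})$, and has action $\int\xi\,dx=\frac43|v|^{3/2}/q$.*

*Proof.* (a) *Completing the square.* Write $-\phi(t,0,\eta)=t\Psi(t,\eta)$. By (1.6) and (1.8),

$$\Psi(t,\eta)=|\eta|^2+v-t\langle\eta,\nabla_xa(0,\eta)\rangle+O(t^2).$$

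For small $t$ this function is strictly convex in $\eta$, and its only critical point is $\eta(t)=\frac t2\nabla V(0)+O(t^2)$. Taylor's formula gives

$$\Psi(t,\eta)=m(t)+\bigl|S(t,\eta)(\eta-\eta(t))\bigr|^2,$$

with smooth $m$ and a smooth matrix $S=I+O(t)$. Put $f(t)=tm(t)=-\phi(t,0,\eta(t))$.

(b) *The function $f$ is odd.* The Hamiltonian flow at time $t$ maps $(\nabla_\eta\phi,\eta)$ to $(x,\nabla_x\phi)$. So for $t\ne0$, $\eta(t)$ is the only momentum in $B(0,3C_0)$ for which the trajectory starting at $x=0$ is at $x=0$ again at time $t$. By (1.8), $f'(t)$ is the energy of this loop, and

$$f'(t)=v+|\eta(t)|^2,\qquad f(t)=tf'(t)-\int_{\text{loop}}\xi\,dx.\tag{1.16}$$

The flow at time $-t$ takes the end of the loop to its beginning, so the final momentum is $\eta(-t)$. Conservation of energy gives $|\eta(-t)|=|\eta(t)|$. Thus $f'$ is even and $f$ is odd. This argument is unaffected by a magnetic field.

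It follows that $m(t)=M(t^2)$ with $M$ smooth near $0$. Indeed, $m'(t)/2t=\frac12\int_0^1m''(\vartheta t)\,d\vartheta$ is again even and smooth. By iteration $M(y)=m(\sqrt y)$ is smooth for $y\ge0$, and we continue it to $y<0$ by a Taylor polynomial. By (1.16), $M(0)=v$ and $M'(0)=q_0^2/12$.

(c) *The change of time.* It is enough to find $q$ and a smooth $s=t+O(t^2)$ with

$$f(t)=vs+\tfrac1{12}q^2s^3,\tag{1.17}$$

since then $\zeta=(t/s)^{1/2}S(t,\eta)(\eta-\eta(t))$ gives (1.15). If $|v|>\epsilon_1$, take $q=1$ and apply the implicit function theorem, decreasing $T$.

Let $|v|\le\epsilon_1$, so that $q_0\asymp1$ by (1.4). We have $f'(t)=G(t^2)$, where $G(y)=M(y)+2yM'(y)$ satisfies $G(0)=v$ and $G'(0)=q_0^2/4$. So $G$ has a zero $y_0\asymp-v$. Put $\beta=M'(y_0)=q_0^2/12+O(v)$; then $M(y_0)=-2\beta y_0$. Taylor's formula for $M$ at $y_0$ gives

$$f(t)=P(t)+\beta(t^2-y_0)^2\,t\,k(t),\qquad P(t)=\beta(t^3-3y_0t),$$

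with smooth $k$. On the other hand, we have the identity

$$P\bigl(t+(t^2-y_0)z\bigr)=P(t)+\beta(t^2-y_0)^2\bigl[3z+3tz^2+(t^2-y_0)z^3\bigr].$$

Equate the square bracket to $tk(t)$. The implicit function theorem gives a smooth solution $z(t)$ with $z(0)=0$, on an interval independent of $\epsilon_1$.

Thus $f(t)=P(\sigma(t))$, where $\sigma=t+(t^2-y_0)z(t)$ satisfies $\sigma(0)=0$ and $\sigma'(0)=1+O(v)$. Put $s=\sigma/\sigma'(0)$. Then (1.17) holds with $q^2=12\beta\sigma'(0)^3=q_0^2+O(v)$, because the coefficient of $s$ must be $f'(0)=v$.

If $v<0$, the loop of duration $t_0=\sqrt{y_0}$ has energy $f'(t_0)=0$. By (1.17), $s(t_0)=2|v|^{1/2}/q$. By (1.16), the action is $-f(t_0)=\frac43|v|^{3/2}/q$. ∎

With this $q$ we introduce the model operator

$$\bar A=-h^2\Delta+v-qx_1\qquad\text{in }L^2(\mathbb R^d).\tag{1.18}$$

Its phase satisfies

$$-\bar\phi(t,0,\eta)=\int_0^t\bigl(|\eta+qt'\mathbf e_1|^2+v\bigr)\,dt'=\Phi\bigl(t,\eta+\tfrac12qt\,\mathbf e_1\bigr).$$

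So $A$ and $\bar A$ have the same normal form (1.15). We need only one estimate for it.

**Proposition 1.5.** *There is $n=n(d)$ such that, for $B$ supported in a fixed ball,*

$$h^{-d}\Bigl|\iint e^{-i\Phi(s,\zeta)/h}B(s,\zeta)\,ds\,d\zeta\Bigr|\le CR\,\|B\|_{C^n}.\tag{1.19}$$

*Proof.* Let $\|B\|_{C^n}=1$. The substitution $(s,\zeta)\mapsto\gamma^{1/2}(s,\zeta)$ replaces $v$ by $v'=v/\gamma$ and $h$ by $\hbar=h\gamma^{-3/2}$, where $|v'|+\hbar^{2/3}=1$. The derivatives of the amplitude stay bounded. Since $h^{-d}\gamma^{(d+1)/2}\hbar=R$, we must show that the new integral is $O(\hbar)$.

Outside a large fixed ball, $\partial_s\Phi=|\zeta|^2+\frac14q^2s^2+v'\asymp|\zeta|^2+s^2$. There $d+1$ integrations by parts in $s$ give $O(\hbar)$.

Inside the ball the bound is trivial if $|v'|\le\frac12$, since then $\hbar\asymp1$. Let $|v'|\ge\frac12$. At a critical point of $\Phi$ we have $s\zeta=0$ and $(s,\zeta)\ne0$. Hence for some $j$ the Hessian in the two variables $(s,\zeta_j)$ has determinant $q^2s^2-4\zeta_j^2\ne0$. Near such a point, non-degenerate stationary phase in these two variables gives $O(\hbar)$ [H2, Section 7.7]. Elsewhere we integrate by parts. The bounds are uniform because $(s,\zeta,v',q)$ ranges over a compact set. ∎

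**Corollary 1.6.** *Let $\bar e$ be the spectral kernel of $\bar A$. Then*

$$e(0,0,0)=\bar e(0,0,0)+O(R).\tag{1.20}$$

*Proof.* Since $q\le q_0+1$, we may use the same $\theta,\chi,T$ for both operators. Take an even Schwartz function $\rho>0$ with $\int\rho=1$ and $\operatorname{supp}\hat\rho\subset(-T,T)$. For $j\in\mathbb Z$,

$$\mu\bigl([jh,(j+1)h]\bigr)\le C\int\rho(\tau/h-j)\,d\mu(\tau)=\frac C{2\pi}\int\hat\rho(t)e^{ijt}u(t)\,dt\le C'R\,(1+|j|)^n .$$

The last step uses (1.10), (1.15) and (1.19), with $e^{ijt}$ included in the amplitude.

The function

$$H(\lambda)=\int_\lambda^\infty\rho=\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\!\int\hat\rho(t)e^{-it\lambda}\,\frac{dt}t$$

differs from the indicator of $(-\infty,0)$ by $O\bigl((1+|\lambda|)^{-n-2}\bigr)$. Summing over $j$ and using (1.9), we get

$$e(0,0,0)=\int H(\tau/h)\,d\mu(\tau)+O(R)=\frac12\|\psi\|^2+\frac1{2\pi i}\,\mathrm{p.v.}\!\int\hat\rho(t)u(t)\,\frac{dt}t+O(R).\tag{1.21}$$

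Insert (1.10) and pass to the variables $(s,\zeta)$. The principal value is preserved because $s=t+O(t^2)$. Modulo $O(h)$, the last integral becomes

$$(2\pi h)^{-d}\,\mathrm{p.v.}\!\iint e^{-i\Phi/h}B(s,\zeta)\,d\zeta\,\frac{ds}s,\qquad B=\hat\rho\,b\,\frac st\,\Bigl|\det\frac{\partial(t,\eta)}{\partial(s,\zeta)}\Bigr| .$$

Here $B$ is smooth and compactly supported, and $B(0,\zeta)=\chi(\zeta)^2$.

The same formulae hold for $\bar A$, with the same $\psi$ and $\Phi$ and with an amplitude $\bar B$ satisfying $\bar B(0,\zeta)=\chi(\zeta)^2$. Therefore $(B-\bar B)/s$ is smooth. Applying (1.19) to it proves (1.20). ∎

*Proof of Theorem 1.2.* The dilation $x\mapsto h^{2/3}q^{-1/3}x$ gives

$$\bar e(0,0,0)=h^{-2d/3}q^{d/3}F_d(\lambda),\qquad\lambda=wh^{-2/3},\qquad w=-vq^{-2/3}.$$

By (1.11) and (1.20),

$$e(0,0,0)=\kappa_0h^{-d}+h^{-2d/3}q^{d/3}\mathcal Q(\lambda)+O(R).\tag{1.22}$$

This is (1.13) with $(q,w)$ in place of $(q_0,W)$. It remains to make this replacement.

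With $\langle\lambda\rangle=1+|\lambda|$ we have $R\asymp h^{-2d/3}\gamma^{1/2}\langle\lambda\rangle^{(d-3)/2}$. In Section 1.4 we check that

$$|\mathcal Q(\lambda)|\le C\langle\lambda\rangle^{(d-3)/2},\tag{1.23}$$

and that, if $d\ge2$ or $\lambda\le0$,

$$|\mathcal Q((1+\delta)\lambda)-\mathcal Q(\lambda)|\le C|\delta|^{1/2}\langle\lambda\rangle^{(d-3)/2}\qquad\text{for }|\delta|\le\tfrac12.\tag{1.24}$$

If $|v|>\epsilon_1$, then $\gamma\asymp1$. By (1.23) the correction terms in (1.13) and (1.22) are both $O(R)$, and we are done.

Let $|v|\le\epsilon_1$. Since $q=q_0+O(v)$, (1.23) allows us to replace the factor $q^{d/3}$ by $q_0^{d/3}$. We claim next that

$$W(0)=w\,(1+O(v)),\tag{1.25}$$

which also gives $W\asymp-V$. Consider $\Theta=\frac23|V|^{3/2}/|\nabla V|_g$. Wherever $V=O(v)$, and in particular on $\{\Theta\le\Theta(0)\}$, condition (1.4) gives

$$\nabla\Theta=\pm|V|^{1/2}\Bigl(\frac{\nabla V}{|\nabla V|_g}+O(v)\Bigr).$$

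Every curve from $0$ to $X^0$ ends with an arc in $\{\Theta\le\Theta(0)\}$ along which $\Theta$ passes from $\Theta(0)$ to $0$. So its length is at least $(1-C|v|)\Theta(0)$. The gradient line of $V$ from $0$ to $X^0$ has length $(1+O(v))\Theta(0)$. Hence $\varrho(0)=\frac23|v|^{3/2}q_0^{-1}(1+O(v))$, which proves (1.25).

#### 1.3.1. Case $d=1$

If $v\ge0$, then $\lambda\le0$, and (1.24) with $\delta=O(v)$ allows us to replace $w$ by $W(0)$.

If $v<0$, then $w=W(0)$ exactly. Indeed, $V$ is strictly monotone on a fixed interval around $0$ and has one zero $x_0$ there. The loop of Proposition 1.4 stays in this interval, and its velocity $2g^{11}(\xi-V_1)$ vanishes only at $x_0$. So it runs from $0$ to $x_0$ and back. The contributions of $V_1$ to the action cancel, and

$$\tfrac43w^{3/2}=\int\xi\,dx=2\Bigl|\int_0^{x_0}\bigl(|V|/g^{11}\bigr)^{1/2}dx\Bigr|=2\varrho(0).$$

For the last equality, note that a path to $X^0$ in the other direction has length at least $\epsilon|v|^{1/2}\gg|v|^{3/2}$.

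#### 1.3.2. Case $d\ge2$

By (1.24) and (1.25), replacing $w$ by $W(0)$ costs at most $Ch^{-2d/3}|v|^{1/2}\langle\lambda\rangle^{(d-3)/2}\le CR$. This completes the proof of Theorem 1.2. ∎

For completeness we recall how Ivrii's rescaling removes (1.4) and yields the remainder estimates of [Iv1, Theorem 1.12]. Let $\ell=(|V|+|\nabla V|^2+h)^{1/2}$, and let $\epsilon_3\ll\epsilon_2$ be small constants.

**Theorem 1.7.** *Let $d=1,2$ and assume only (1.1)–(1.3). Keep the correction term where $|V|<\epsilon_3|\nabla V|^2$, with $W$ given by the formula in (1.12) and $\varrho(x)$ measured in $B(x,\epsilon_2\ell(x))$. Omit it elsewhere. Then the left side of (1.13) is at most*

$$Ch^{1-d}\bigl(|V|+h^{2/3}|\nabla V|^{2/3}+h\bigr)^{(d-2)/2}.\tag{1.26}$$

*Proof.* Let $\ell=\ell(\bar x)$. Gauge away $V_j(\bar x)$, dilate $B(\bar x,\epsilon_2\ell)$ to the unit ball, and divide $A$ by $\ell^2$. Then (1.1)–(1.3) hold with $h$ replaced by $\hbar=h/(\epsilon_2\ell^2)$. All three terms on the left of (1.13) are multiplied by $(\epsilon_2\ell)^d$.

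Suppose $\ell^2\ge2h$. The new potential satisfies $|V(0)|+|\nabla V(0)|\ge\epsilon_2/2$ and has second derivatives $O(\epsilon_2^2)$, so it satisfies (1.4). Theorem 1.2 gives, in the original variables, the bound $Ch^{1-d}(|V|+h^{2/3}\ell^{2/3})^{(d-2)/2}$. This is equivalent to (1.26).

Suppose $\ell^2\le2h$. Then $\hbar\asymp1$, and by (1.9) and (1.23) each of the three terms is $O(\ell^{-d})=O(h^{-d/2})$. This is again (1.26). ∎

### 1.4. Calculations for the model operator

It remains to verify (1.14), (1.23) and (1.24). We use the following classical facts [N, Chapter 9]. The Airy function solves $\mathrm{Ai}''=x\,\mathrm{Ai}$ and decays superexponentially at $+\infty$. It satisfies $\int\mathrm{Ai}=1$ and $\int e^{px}\mathrm{Ai}(x)\,dx=e^{p^3/3}$ for $\operatorname{Re}p>0$. As $z\to+\infty$, with $\omega=\frac23z^{3/2}-\frac\pi4$,

$$\mathrm{Ai}(-z)=\pi^{-1/2}z^{-1/4}\bigl(\cos\omega+\tfrac5{48}z^{-3/2}\sin\omega+O(z^{-3})\bigr),$$

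$$\mathrm{Ai}'(-z)=\pi^{-1/2}z^{1/4}\bigl(\sin\omega+\tfrac7{48}z^{-3/2}\cos\omega+O(z^{-3})\bigr).$$

The Fourier transform of $\mathrm{Ai}$ has modulus one. So the kernel $\mathrm{Ai}(-x-\tau)$ defines a unitary operator, and it diagonalizes $-\partial_x^2-x$. Separating variables, we obtain

$$F_1(\lambda)=\int_{-\lambda}^\infty\mathrm{Ai}(x)^2\,dx,\qquad F_{d+1}(\lambda)=\frac1{2\pi}\int F_d(\lambda-\xi^2)\,d\xi.\tag{1.27}$$

For $\lambda\le0$ we have $\mathcal Q_d=F_d$, which decays superexponentially together with its derivative. This settles all three estimates for $\lambda\le0$.

Parseval's identity applied to $e^{px/2}\mathrm{Ai}(x)$ gives $\int e^{px}\mathrm{Ai}(x)^2\,dx=(4\pi p)^{-1/2}e^{p^3/12}$ for $p>0$. By (1.27),

$$\int e^{-p\lambda}\mathcal Q_d(\lambda)\,d\lambda=p^{-1}(4\pi p)^{-d/2}\bigl(e^{p^3/12}-1\bigr),\tag{1.28}$$

where the exponential comes from $F_d$ and the $1$ from the Weyl term.

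#### 1.4.1. Case $d=1$

Differentiation shows that $F_1(\lambda)=\lambda\,\mathrm{Ai}(-\lambda)^2+\mathrm{Ai}'(-\lambda)^2$. Hence, as $\lambda\to+\infty$,

$$\mathcal Q_1(\lambda)=-\frac1{4\pi\lambda}\cos\bigl(\tfrac43\lambda^{3/2}\bigr)+O(\lambda^{-5/2}).\tag{1.29}$$

This gives (1.14) and (1.23).

#### 1.4.2. Case $d=2$

Put $z=2^{2/3}\lambda$. Comparison of Laplace transforms gives $4\pi F_2''(\lambda)=2^{2/3}\mathrm{Ai}(-z)$. Integrating twice, we find for $\lambda>0$

$$4\pi\mathcal Q_2'(\lambda)=-J(z),\qquad 4\pi\,2^{2/3}\mathcal Q_2(\lambda)=-zJ(z)-\mathrm{Ai}'(-z),\qquad J(z)=\int_{-\infty}^{-z}\mathrm{Ai}.$$

Writing $\mathrm{Ai}=\mathrm{Ai}''/x$ and integrating by parts repeatedly gives

$$J(z)=-z^{-1}\mathrm{Ai}'(-z)+z^{-2}\mathrm{Ai}(-z)+O(z^{-15/4}).$$

Therefore $\mathcal Q_2'=O(\langle\lambda\rangle^{-3/4})$ and

$$\mathcal Q_2(\lambda)=-\tfrac14(2\pi)^{-3/2}\lambda^{-5/4}\cos\bigl(\tfrac43\lambda^{3/2}-\tfrac\pi4\bigr)+O(\lambda^{-11/4}).\tag{1.30}$$

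This gives (1.14) and (1.23). The left side of (1.24) is at most

$$C\min\bigl(\langle\lambda\rangle^{-5/4},\,|\delta|\langle\lambda\rangle^{1/4}\bigr)\le C|\delta|^{1/2}\langle\lambda\rangle^{-1/2}.$$

#### 1.4.3. Case $d\ge3$

By (1.28), $4\pi\mathcal Q_d(\lambda)=\int_{-\infty}^\lambda\mathcal Q_{d-2}$. The improper integrals of $\mathcal Q_1$ and $\mathcal Q_2$ over $\mathbb R$ converge by (1.29) and (1.30). Letting $p\to0$ in (1.28) shows that both vanish. So for $d=3,4$ we have $4\pi\mathcal Q_d=-\int_\lambda^\infty\mathcal Q_{d-2}$, and one integration by parts gives (1.14).

Estimate (1.23) follows for $d=3,4$, and then for all larger $d$ by integration. Applied in dimension $d-2$, it gives $|\lambda\mathcal Q_d'(\lambda)|\le C\langle\lambda\rangle^{(d-3)/2}$, which implies (1.24).

For $d\ge5$ the right side of (1.28) is unbounded as $p\to0$. So $\mathcal Q_d$ is not integrable and (1.14) cannot hold, as stated in Remark 1.3.
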